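\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{The Free Energy of Planar Dimer Models in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition function of the dimer model on a planar graph with $n$ vertices is a determinant or Pfaffian, which nested dissection evaluates with about $n^{\omega/2}$ arithmetic operations on long integers. The local methods that approximate the free energy of other planar models in linear time fail for dimers, since the boundary changes the entropy of the bulk. We show that the logarithm of the partition function of every planar bipartite graph can be computed deterministically, with error $\eps n$, in time $n^{1+o(1)}\eps^{-O(1)}$. In the same time we sample a perfect matching from a law which is at most $e^{\eps n}$ times the dimer measure. We make no assumption of periodicity or on the inverse Kasteleyn matrix. The proof rests on a concave variational principle which holds exactly on finite graphs, and it also applies to the six-vertex model. The guarantees are on the exponential scale: we do not obtain small relative error in the partition function.
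\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A dimer covering, or perfect matching, of a graph is a set of edges containing each vertex exactly once. Domino and lozenge tilings are the dimer coverings of pieces of the square and hexagonal lattices. On planar graphs the coverings can be counted in polynomial time~\cite{Kas67}. The fastest known method takes about $n^{\omega/2}$ arithmetic operations, where $\omega<2.372$ is the exponent of matrix multiplication. Curticapean and Wang~\cite{CW26} recently showed that exact weighted counting is as hard as computing determinants. This leaves the question of whether approximation allows an almost-linear running time.

For models with soft interactions the free energy is easy to approximate on a planar graph. One deletes a small fraction of the edges and solves the remaining small pieces separately. For dimers this gives the wrong answer. A large square and a large Aztec diamond look the same around almost every vertex. Yet their entropies per vertex are $0.2915\ldots$ and $\frac14\log 2=0.1732\ldots$ respectively~\cite{Kas61,EKLP92}. Any algorithm must therefore find out how the boundary tilts the configuration far away from it. In effect, it must compute a limit shape on a graph for which no surface tension is available.

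In this paper we do so for all planar bipartite graphs. This answers the question above for the free energy and for the large deviations of the model. It does not answer it for relative error or for total variation distance; see Section~\ref{s:open}.

\subsection{Definition of the model}

Let $G$ be a simple planar bipartite graph with $n$ vertices and at least one dimer covering. Each edge $e$ has an integer weight $w_e\in[1,W]$. The \emph{partition function} and the \emph{dimer measure} are
\[
Z=\sum_M\prod_{e\in M}w_e,\qquad \mu(M)=\frac1Z\prod_{e\in M}w_e,
\]
where $M$ runs over the coverings. We call $\log Z$ the \emph{free energy}. Rational weights are covered by clearing denominators.

\subsection{Exact and local approaches}

The exact approach applies nested dissection~\cite{LRT79} to the Kasteleyn matrix; see Wilson~\cite{Wil97} for sampling and Mucha and Sankowski~\cite{MS06} for the use of fast matrix multiplication. The numbers involved have of order $n$ bits. For weighted Aztec diamonds, domino shuffling~\cite{Pro03} takes of order $n^{3/2}$ operations.

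A second approach treats $Z$ as a permanent. The Markov chain of~\cite{JSV04} achieves small relative error, but it is slower than the determinant. Matrix scaling~\cite{LSW00} and the Bethe approximation~\cite{AR19} lose a fixed constant per vertex in the free energy.

A third approach is local. Jung and Shah~\cite{JS07} approximate the free energy of Markov random fields with positive interactions on planar graphs by cutting them into pieces. Gamarnik and Katz~\cite{GK10} obtain error $\eps n$ for perfect matchings of bounded degree expanders by allowing a few unmatched vertices. Miao and Yin~\cite{MY26} sample matchings with a fixed activity in near-linear time. The example of the Aztec diamond shows that a planar graph cannot simply be cut, and that unmatched vertices cannot simply be allowed.

We know of no earlier algorithm that approximates $\log Z$ with error $o(n)$ on all planar bipartite graphs and is faster than nested dissection.

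\subsection{Informal description of our results}

We encode a covering by its height function~\cite{Thu90}, divide the graph into small pieces, and fix the heights along the boundaries of the pieces. There are few choices for these heights, so the best choice accounts for almost all of the free energy. Cohn, Kenyon and Propp~\cite{CKP01} cut the lattice in a similar way to prove their variational principle. They then replace each piece by its limiting entropy. We keep the exact partition function of each piece.

The logarithm of this partition function is supermodular and invariant under shifts of the height. It is therefore $L$-concave in the sense of Murota~\cite{Mur03}, and its Lov\'asz extension~\cite{Lov83} is concave. So the search for the best heights is a concave problem, with no error from rounding. We solve it by projected supergradient ascent. Distances are measured between the gradients of the height functions, not between the heights. The number of steps is then independent of $n$, and each step is a minimum cost flow problem.

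Subgradient methods for the Lov\'asz extension appear in~\cite{CLSW17}. The reduction of a sum of small submodular functions to a few flow problems appears in~\cite{AKMSV21}, for variables with two values. The use of monotonicity for convex gradient models is classical; see~\cite{She05}.

\subsection{Organization}

Section~\ref{s:results} contains the background and the statements. In Section~\ref{s:ascent} we prove the results for general height models, assuming two lemmas which are proved in Section~\ref{s:postponed}. In Section~\ref{s:planar} we apply them to dimers and to the six-vertex model.

\section{Background and results}\label{s:results}

Running times count bit operations on a random access machine. All implied constants are absolute.

\subsection{Height models}

Let $\Gamma=(F,A)$ be a connected directed multigraph with $m=|A|\ge1$ arcs. For $y\in\R^F$ and an arc $a=(f,g)$, put $\nabla_ay=y(g)-y(f)$. We write $\nabla y\in\R^A$ for the vector of these differences and $\|\cdot\|$ for the Euclidean norm.

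\begin{defi}
A \emph{height model} on $\Gamma$ assigns to each arc $a$ a set $I_a\ni0$ of at most three consecutive integers, and a log-concave function $\varphi_a:I_a\to\{1,\dots,W\}$. We set $\varphi_a=0$ outside $I_a$. A \emph{height function} is an $h\in\Z^F$ with $\nabla_ah\in I_a$ for all $a$. The partition function is
\[
Z=\sum_h\prod_{a\in A}\varphi_a(\nabla_ah),
\]
where the sum is over height functions modulo constants.
\end{defi}

The condition $0\in I_a$ says that heights are measured from a reference configuration. The real height functions form the convex set
\[
\cP=\{y\in\R^F:\ \min I_a\le\nabla_ay\le\max I_a\text{ for all }a\}.
\]

\begin{defi}
An \emph{$(r,s)$-division} is a partition of $A$ into \emph{pieces} $A_j$, together with a set $B\subset F$, having the following properties. Each $A_j$ has at most $r$ arcs and forms a connected graph with vertex set $F_j$. Every vertex that lies in more than one $F_j$ belongs to $B$. The sets $B_j=B\cap F_j$ are nonempty, and $\sum_j|B_j|\le s$.
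\end{defi}

For $b\in\Z^{B_j}$ and $b\in\Z^B$ respectively, define
\begin{equation}\label{e:Zj}
Z_j(b)=\sum_{h\in\Z^{F_j},\ h|_{B_j}=b}\ \prod_{a\in A_j}\varphi_a(\nabla_ah),\qquad Z(b)=\prod_jZ_j(b|_{B_j}).
\end{equation}
Both are unchanged when a constant is added to $b$. For a height function $h$ we abbreviate $Z(h|_B)$ to $Z(h)$, and similarly for $Z_j$.

\subsection{Flows and separators}

We rely on two algorithms from the literature. The first is the deterministic version of the result of~\cite{CKL22}.

\begin{thm}[\cite{BCK23}]\label{t:flow}
A minimum cost flow in a directed graph with $k$ arcs, whose demands, capacities and costs are integers of absolute value at most $U$, can be computed deterministically in time $k^{1+o(1)}(\log 2U)^{O(1)}$.
\end{thm}

\begin{thm}[\cite{KMS13}]\label{t:kms}
There is a constant $\kappa$ such that the following holds. Given a simple plane triangulation with $n$ vertices and an integer $\rho\in[\kappa,n]$, one can find deterministically, in linear time, at most $\kappa n/\rho$ subgraphs, called \emph{regions}, which cover all edges. Each region has at most $\kappa\rho$ edges and at most $\kappa\sqrt\rho$ \emph{boundary vertices}, that is, vertices shared with another region. Its boundary vertices lie on at most $\kappa$ of its faces, called \emph{holes}.
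\end{thm}

\subsection{A variational principle on finite graphs}

For $y\in\cP$ and $u\in\R$, the function $\lfloor y+u\rfloor$ is a height function; see Lemma~\ref{l:round}. Define
\begin{equation}\label{e:S}
S(y)=\int_0^1\log Z(\lfloor y+u\rfloor)\,du.
\end{equation}
This is a sum of local terms, one for each piece. It plays the role of the entropy integral of~\cite{CKP01}.

\begin{thm}\label{t:var}
For any height model and any $(r,s)$-division, $S$ is concave on $\cP$, and
\[
\max_{\cP}S=\max_{b\in\Z^B}\log Z(b),\qquad 0\le\log Z-\max_{\cP}S\le s\log(4r+1).
\]
\end{thm}

\begin{thm}\label{t:alg}
Suppose that we are given a height model, an $(r,s)$-division and an integer $K\ge1$. Suppose also that each $Z_j(b)$ can be computed in time $\tau$ when $b$ has entries of size $O(r)$. Then a deterministic algorithm finds a height function $h$ with
\[
\log Z(h)\ge\log Z-s\log(4r+1)-m/K
\]
in time $m^{1+o(1)}(Kr\log 2W)^{O(1)}\tau$.
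\end{thm}

Neither theorem requires $\Gamma$ to be planar.

\subsection{The dimer model}

The following is our main result.

\begin{thm}\label{t:dimer}
Let $G$ be a simple planar bipartite graph with $n$ vertices, integer weights in $[1,W]$ and at least one dimer covering. Let $0<\eps<1$.
\begin{enumerate}
\item A deterministic algorithm computes a number $\Phi$ with $|\Phi-\log Z|\le\eps n$ in time
\[
n^{1+o(1)}\big(\eps^{-1}\log 2W\big)^{O(1)}.
\]
\item A randomized algorithm, with the same bound on its expected running time, outputs a dimer covering whose law $\nu$ satisfies $\nu(M)\le e^{\eps n}\mu(M)$ for every $M$.
\end{enumerate}
\end{thm}

By the second part, the relative entropy of $\nu$ with respect to $\mu$ is at most $\eps n$. Also, every event with $\mu$-probability at most $e^{-2\eps n}$ has $\nu$-probability at most $e^{-\eps n}$. Thus the output obeys any limit shape theorem which holds with failure probability $e^{-cn}$, once $\eps<c$.

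Taking $\eps$ to be a small negative power of $n$ gives the following.

\begin{coro}
For every $\delta>0$ there is a $c>0$ such that, for polynomially bounded weights, $\log Z$ can be computed deterministically with error $n^{1-c}$ in time $O(n^{1+\delta})$.
\end{coro}

\subsection{The six-vertex model}

Let $G$ be a connected simple $4$-regular plane graph with $n$ vertices, in which some of the edges have a prescribed orientation. Boundary conditions are imposed in this way. A configuration is an extension to an orientation of all edges with two incoming edges at each vertex. We assume that one exists.

A configuration defines a function $H$ on the faces, up to a constant. When an edge is crossed, $H$ increases by $1$ if the edge points to the left and decreases by $1$ otherwise. Let $f_1,\dots,f_4$ be the faces around a vertex $v$, in cyclic order. The weight of $v$ is $a_v$ if $H(f_1)\ne H(f_3)$, it is $b_v$ if $H(f_2)\neq H(f_4)$, and it is $c_v$ otherwise. The first two cases exclude each other. Let $Z_{\mathrm{6v}}$ be the sum over configurations of the product of these weights. Computing it exactly is $\#\mathrm P$-hard even when all the weights are $1$~\cite{GW20}.

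\begin{thm}\label{t:six}
Suppose that the weights are integers with $1\le a_v,b_v\le c_v\le W$, and let $0<\eps<1$. Then $\log Z_{\mathrm{6v}}$ can be computed deterministically with error $\eps n$ in time $n^{1+o(1)}e^{O(\eps^{-3})}(\log2W)^{O(1)}$.
\end{thm}

\subsection{Open problems}\label{s:open}

It remains open whether $Z$ can be approximated within a factor $1+\eps$, or $\mu$ sampled within total variation distance $\eps$, in almost-linear time on all planar bipartite graphs. Our method cannot give this. It discards the entropy of the heights on $B$, and the law $\nu$ is typically almost singular with respect to $\mu$.

We have not tried to optimize the exponent of $\eps$, and it is large. Finally, a planar graph which is not bipartite has no height function, and we do not know whether Theorem~\ref{t:dimer} extends to such graphs.

\section{Ascent of the Entropy}\label{s:ascent}

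In this section we prove Theorems~\ref{t:var} and~\ref{t:alg}. We proceed as follows:
\begin{enumerate}
\item in Section~\ref{s:required} we state the three lemmas that are needed;
\item in Section~\ref{s:varproof} we deduce the variational principle;
\item in Section~\ref{s:algproof} we describe the algorithm and analyze it.
\end{enumerate}

\subsection{Required results}\label{s:required}

Put $D=r\log(3W)$. A term of $Z_j(b)$ is determined by its differences along a spanning tree of the piece, so there are at most $3^r$ nonzero terms. Hence
\begin{equation}\label{e:range}
0\le\log Z_j(b)\le D\qquad\text{whenever }Z_j(b)>0.
\end{equation}
For an integer $N\ge1$, let $\cP_N=\cP\cap(N^{-1}\Z)^F$. Thus $\cP_1$ is the set of height functions.

\begin{lemma}\label{l:round}
Let $y\in\cP$ and $y^u=N^{-1}\lfloor Ny+u\rfloor$. Then $y^u\in\cP_N$ for all $u\in\R$. If $u$ is uniform in $[0,1)$, then $y^u$ has mean $y$, and each $\nabla_ay^u$ has variance at most $1/(4N^2)$.
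\end{lemma}

\begin{proof}
The mean of $\lfloor t+u\rfloor$ is $t$. The difference $\lfloor t'+u\rfloor-\lfloor t+u\rfloor$ is either $\lfloor t'-t\rfloor$ or $\lceil t'-t\rceil$. These are equal or consecutive, and they lie in every interval with integer endpoints that contains $t'-t$.
\end{proof}

The next lemma gives a supergradient of $S$ which is computed piece by piece and whose entries are bounded independently of $m$.

\begin{lemma}\label{l:grad}
For every $y\in\cP$ there is a vector $\mathsf g\in\R^A$, with $|\mathsf g_a|\le(r+1)D$ for all $a$, such that
\begin{equation}\label{e:grad}
\log Z(h)\le S(y)+\langle\mathsf g,\nabla h-\nabla y\rangle\qquad\text{for all }h\in\cP_1.
\end{equation}
If $y\in\cP_N$, then the entries of $\mathsf g$ on $A_j$ are signed sums of $O(r)$ numbers $\log Z_j(b)$. The arguments $b$ can be found from the restriction of $\nabla y$ to $A_j$ in time $(r\log 2N)^{O(1)}$.
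\end{lemma}

The last lemma provides an approximate projection onto $\nabla\cP$.

\begin{lemma}\label{l:proj}
Given $z\in(N^{-1}\Z)^A$ with $|z_a|\le3$ for all $a$, one can compute deterministically, in time $m^{1+o(1)}N^{O(1)}$, a point $y\in\cP_N$ such that
\[
\|\nabla y-\nabla h\|^2\le\|z-\nabla h\|^2+3m/N\qquad\text{for all }h\in\cP_1.
\]
\end{lemma}

These two lemmas are proved in Section~\ref{s:postponed}.

\subsection{Proof of Theorem~\ref{t:var}}\label{s:varproof}

Let $y,y'\in\cP$. Apply \eqref{e:grad} to $h=\lfloor y'+u\rfloor$ and integrate over $u$. By Lemma~\ref{l:round},
\[
S(y')\le S(y)+\langle\mathsf g,\nabla y'-\nabla y\rangle.
\]
So $S$ has an affine majorant touching it at each point, and it is concave.

Each value of $S$ is an average of values $\log Z(b)$. Conversely, if $Z(b)>0$ then $b$ extends to a height function $h$, and $S(h)=\log Z(b)$. This proves the equality of the two maxima.

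Every vertex outside $B$ lies in exactly one $F_j$. Hence $Z=\sum_bZ(b)$, where $b$ runs over $\Z^B$ modulo constants. If $Z(b)>0$, then any two values of $b$ on the same $B_j$ differ by at most $2r$. Since $\Gamma$ is connected and the pieces meet only in $B$, these differences determine $b$ up to a constant. So the sum has at most $(4r+1)^s$ nonzero terms, and the two inequalities follow.\qed

\subsection{Proof of Theorem~\ref{t:alg}}\label{s:algproof}

Let $L$ be an integer in $[(r+1)D+1,(r+1)D+3]$, and set
\[
\eta=\frac1{2KL^2},\qquad T=16K^2L^2,\qquad N=32K^2L^2.
\]
Start from $y_1=0$. For $t=1,\dots,T$, write $x_t=\nabla y_t$ and do the following.
\begin{enumerate}
\item Let $\mathsf g_t$ be the vector of Lemma~\ref{l:grad} at $y_t$. Compute a vector $\hat{\mathsf g}_t$, with entries in $(16K)^{-1}\Z$, which differs from $\mathsf g_t$ by at most $1/(16K)$ in each entry.
\item Let $y_{t+1}\in\cP_N$ be the output of Lemma~\ref{l:proj} for $z_t=x_t+\eta\hat{\mathsf g}_t$.
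\end{enumerate}
The entries of $\hat{\mathsf g}_t$ are at most $L$ in absolute value, and $\eta/(16K)=1/N$. So $z_t$ satisfies the hypotheses of Lemma~\ref{l:proj}.

Let $h^*$ be a height function that maximizes $Z(h)$, and let $x^*=\nabla h^*$. The entries of $x^*-x_t$ are at most $2$ in absolute value. By \eqref{e:grad},
\begin{equation}\label{e:gap}
\log Z(h^*)-S(y_t)\le\langle\hat{\mathsf g}_t,x^*-x_t\rangle+\frac m{8K}.
\end{equation}
Expanding the square and using Lemma~\ref{l:proj}, we get
\begin{align*}
2\eta\langle\hat{\mathsf g}_t,x^*-x_t\rangle&=\|x_t-x^*\|^2-\|z_t-x^*\|^2+\eta^2\|\hat{\mathsf g}_t\|^2\\
&\le\|x_t-x^*\|^2-\|x_{t+1}-x^*\|^2+\eta^2L^2m+\frac{3m}N.
\end{align*}
Sum over $t$ and use $\|x_1-x^*\|^2\le4m$. Together with \eqref{e:gap}, this gives
\begin{align*}
\log Z(h^*)-\frac1T\sum_{t=1}^TS(y_t)&\le\frac{2m}{\eta T}+\frac{\eta L^2m}2+\frac{3m}{2\eta N}+\frac m{8K}\\
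&=\Big(\frac14+\frac14+\frac3{32}+\frac18\Big)\frac mK<\frac{3m}{4K}.
\end{align*}

Since $y_t\in\cP_N$, the value $S(y_t)$ is the average of $\log Z(\lfloor y_t+i/N\rfloor)$ over $0\le i<N$. So one of the $TN$ height functions $\lfloor y_t+i/N\rfloor$ has $\log Z(\cdot)\ge\log Z(h^*)-3m/(4K)$. We compute $\log Z(\cdot)$ for all of them with error at most $m/(8K)$, and output the one with the largest computed value. It satisfies $\log Z(h)\ge\log Z(h^*)-m/K$, and Theorem~\ref{t:var} gives the stated bound.

There are at most $m$ pieces. The algorithm makes $T$ calls to Lemma~\ref{l:proj} and $O(mT(r+N))$ evaluations of functions $Z_j$. In each evaluation we first subtract a constant from $b$, which makes its entries $O(r)$. The logarithms are needed only to $O(\log(Kr))$ bits after the binary point. Since $T$ and $N$ are polynomial in $K$, $r$ and $\log 2W$, the bound on the time follows.\qed

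\section{Postponed proofs}\label{s:postponed}

\subsection{Proof of Lemma~\ref{l:grad}}

We work in a single piece $A_j$. By a \emph{local height function} we mean an $h\in\Z^{F_j}$ with $\nabla_ah\in I_a$ for all $a\in A_j$. Let $\cD=\{b\in\Z^{B_j}:Z_j(b)>0\}$ be the set of their restrictions to $B_j$. We write $\wedge$ and $\vee$ for the pointwise minimum and maximum.

\smallskip\noindent\emph{Step 1: supermodularity.} For $h,h'\in\Z^{F_j}$, the numbers $\nabla_a(h\wedge h')$ and $\nabla_a(h\vee h')$ lie between $\nabla_ah$ and $\nabla_ah'$, and they have the same sum. Since $\varphi_a$ is log-concave, the weight $w(h)=\prod_{a\in A_j}\varphi_a(\nabla_ah)$ satisfies
\[
w(h)w(h')\le w(h\wedge h')w(h\vee h').
\]
The four functions theorem~\cite{AD78} says that, for a nonnegative function with this property on a finite distributive lattice, any two subsets $X,Y$ satisfy $w(X)w(Y)\le w(X\wedge Y)w(X\vee Y)$. Here $w(X)=\sum_{h\in X}w(h)$, and $X\wedge Y$, $X\vee Y$ are the sets of all meets and joins. Apply it in a large box of $\Z^{F_j}$, with $X$ and $Y$ the sets of local height functions that extend $b$ and $b'$. We obtain
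\begin{equation}\label{e:super}
Z_j(b)Z_j(b')\le Z_j(b\wedge b')Z_j(b\vee b').
\end{equation}
In particular $\cD$ is closed under $\wedge$ and $\vee$.

\smallskip\noindent\emph{Step 2: the set $\cD$.} Give an arc $a\in A_j$ the length $\max I_a$ when it is traversed forwards, and $-\min I_a$ when it is traversed backwards. These lengths are nonnegative. Let $d$ be the resulting directed distance on $F_j$. Then
\begin{equation}\label{e:D}
\cD=\{b\in\Z^{B_j}:\ b(v)-b(v')\le d(v',v)\text{ for all }v,v'\in B_j\}.
\end{equation}
The inequalities are clearly necessary. If they hold, then $f\mapsto\min_{v\in B_j}(b(v)+d(v,f))$ is a local height function extending $b$.

If $d(v,v')=d(v',v)=0$, then every element of $\cD$, and every element of $\cP$, takes the same value at $v$ and $v'$. We keep one vertex from each such class and discard the other coordinates. Let $k\le r+1$ be the number of coordinates that remain. No cycle through two or more of them has $d$-length zero.

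\smallskip\noindent\emph{Step 3: a saturated chain.} As $u$ increases from $0$ to $1$, the restrictions of $\lfloor y+u\rfloor$ form an increasing chain in $\cD$, from a point $b^0$ to $b^0+1$. We claim that it can be refined to a chain
\[
b^0<b^1<\dots<b^k=b^0+1
\]
in $\cD$ in which each step raises a single coordinate by one.

Let $b<b'$ be in $\cD$, and suppose that $b'-b$ is the indicator of a set $X$. For $v'\ne v$, write $v'\to v$ if $b(v)-b(v')=d(v',v)$. This relation has no cycles, by Step 2. If $v\in X$ and $v'\to v$, then $v'\in X$, because $b'$ satisfies \eqref{e:D}. So some $v\in X$ has no predecessor. Raising $b(v)$ by one then gives a point of $\cD$ which is at most $b'$. Repeating this proves the claim.

\smallskip\noindent\emph{Step 4: an affine majorant.} We use Edmonds' greedy construction; see~\cite{Lov83,Mur03}. If step $i$ raises the coordinate $v$, put
\[
\gamma(v)=\log Z_j(b^i)-\log Z_j(b^{i-1}).
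\]
Then $|\gamma(v)|\le D$ by \eqref{e:range}. Also $\sum_v\gamma(v)=0$, since $Z_j(b^0+1)=Z_j(b^0)$.

Extend the chain to all $i\in\Z$ by $b^{i+k}=b^i+1$. The function $\psi(b)=\log Z_j(b)-\langle\gamma,b\rangle$ takes a constant value $\psi_0$ on the whole chain, and it is supermodular on $\cD$ by \eqref{e:super}. We show that
\begin{equation}\label{e:major}
\psi(b)\le\psi_0\qquad\text{for all }b\in\cD.
\end{equation}
Consider the numbers $\psi(b\wedge b^i)$. They equal $\psi_0$ for very negative $i$, and $\psi(b)$ for large $i$. So it suffices to show that they do not increase with $i$. Let $v$ be the coordinate raised at step $i$. If $b(v)\le b^{i-1}(v)$, then $b\wedge b^i=b\wedge b^{i-1}$. Otherwise the meet of $b\wedge b^i$ and $b^{i-1}$ is $b\wedge b^{i-1}$, and their join is $b^i$. In that case
\[
\psi(b\wedge b^i)+\psi_0\le\psi(b\wedge b^{i-1})+\psi_0.
\]
This proves \eqref{e:major}.

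\smallskip\noindent\emph{Step 5: conclusion.} Every $\lfloor y+u\rfloor$ with $0\le u\le1$ restricts to a point of the chain, and their average is $y$. Hence
\[
\int_0^1\log Z_j(\lfloor y+u\rfloor)\,du=\psi_0+\langle\gamma,y\rangle.
\]
With \eqref{e:major}, this shows that every height function $h$ satisfies
\begin{equation}\label{e:local}
\log Z_j(h)\le\int_0^1\log Z_j(\lfloor y+u\rfloor)\,du+\langle\gamma,h-y\rangle.
\end{equation}
Extend $\gamma$ by zero to $F_j$, and choose a spanning tree of the piece. For an arc $a$ of the tree, let $\mathsf g_a$ be the sum of $\gamma$ over the vertices on the side of the head of $a$. Put $\mathsf g_a=0$ on the other arcs of $A_j$. Then $|\mathsf g_a|\le kD$. Since $\gamma$ sums to zero,
\[
\langle\gamma,\xi\rangle=\sum_{a\in A_j}\mathsf g_a\nabla_a\xi\qquad\text{for every }\xi\in\R^{F_j}.
\]
Summing \eqref{e:local} over $j$ gives \eqref{e:grad}.

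Adding a constant to $y$ on $F_j$ changes neither the integral in \eqref{e:local} nor $\langle\gamma,h-y\rangle$. So we may normalize $y$ to vanish at one vertex of $F_j$ before constructing the chain. The construction then uses only $\nabla y$ on $A_j$, and it takes the time stated.\qed

\subsection{Proof of Lemma~\ref{l:proj}}

Let $q(y)=\|\nabla y-z\|^2$. We take for $y$ a minimizer of $q$ over $\cP_N$.

\smallskip\noindent\emph{The inequality.} Let $\pi\in\cP$ minimize $q$ over $\cP$. Rounding $\pi$ as in Lemma~\ref{l:round} increases $q$ by at most $m/(4N^2)$ on average. Hence $q(y)\le q(\pi)+m/(4N^2)$.

The point $\nabla\pi$ is the Euclidean projection of $z$ onto the convex set $\nabla\cP$. Therefore
\[
\|\nabla y-\nabla\pi\|^2\le q(y)-q(\pi)\le\frac m{4N^2},\qquad\|\nabla\pi-\nabla h\|\le\|z-\nabla h\|.
\]
Since also $\|\nabla\pi-\nabla h\|\le2\sqrt m$, the triangle inequality gives
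\[
\|\nabla y-\nabla h\|^2\le\|z-\nabla h\|^2+\frac{2m}N+\frac m{4N^2},
\]
as required.

\smallskip\noindent\emph{The computation.} This is the standard reduction to a flow problem; compare~\cite{AHO03}. Write $Y=Ny\in\Z^F$ and $\zeta=Nz$. For integers $t$ with $|t|\le5N$,
\[
t^2=\sum_{i=0}^{5N}c_i\big((t-i)_++(-t-i)_+\big),\qquad c_0=1,\quad c_i=2\ \text{ for }i\ge1.
\]
Substitute $t=\nabla_aY-\zeta_a$ and sum over $a$. Then add the penalties
\[
C(\nabla_aY-N\max I_a)_++C(N\min I_a-\nabla_aY)_+,\qquad C=9mN^2+1.
\]
The resulting function equals $N^2q(Y/N)$ when $Y/N\in\cP$. It is less than $C$ at $Y=0$, and at least $C$ at every integer point with $Y/N\notin\cP$. It has the form
\[
Q(Y)=\sum_{\xi}c_\xi(\nabla_\xi Y-\ell_\xi)_+,
\]
where $\xi$ runs over the $O(mN)$ arcs of an auxiliary multigraph on $F$, and the integers $c_\xi>0$ and $\ell_\xi$ are polynomially bounded in $m$ and $N$. Loops contribute constants and are dropped.

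Use Theorem~\ref{t:flow} to find a minimum cost circulation $\theta$ with capacities $c_\xi$ and costs $\ell_\xi$. Its residual graph has no negative cycle. Add a source, joined to every vertex by an arc of cost zero, and let $Y$ be the distance from the source in the residual graph. Then $Y$ is integer valued. Moreover $\nabla_\xi Y\le\ell_\xi$ if $\theta_\xi<c_\xi$, and $\nabla_\xi Y\ge\ell_\xi$ if $\theta_\xi>0$. For any $Y'$,
\[
Q(Y')\ge\sum_\xi\theta_\xi(\nabla_\xi Y'-\ell_\xi)=-\sum_\xi\theta_\xi\ell_\xi,
\]
and equality holds for $Y'=Y$. So $Y$ minimizes $Q$.

The distances come from a second application of Theorem~\ref{t:flow}, in which one unit is sent from the source to each vertex and all capacities are $|F|+1$. The arcs that carry flow lie on shortest paths and reach every vertex, so $Y$ can be read off by a search. The total time is $m^{1+o(1)}N^{O(1)}$.\qed

\section{Planar Graphs}\label{s:planar}

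In this section we prove Theorems~\ref{t:dimer} and~\ref{t:six}. The steps are as follows:
\begin{enumerate}
\item in Section~\ref{s:division} we construct a division which serves for both models;
\item in Section~\ref{s:pieces} we show that the pieces of a dimer model can be solved in polynomial time;
\item in Sections~\ref{s:dimerproof} and~\ref{s:sixproof} we conclude the proofs.
\end{enumerate}

\subsection{The division}\label{s:division}

Let $G$ be a connected simple plane graph with $n$ vertices and maximum degree at most $4$. Let $F$ be its set of faces. The graph $\Gamma$ has one arc crossing each edge of $G$. For each vertex $v$ of $G$, it may also have up to two \emph{diagonal} arcs, each joining two faces incident to $v$.

Let $\rho\ge\kappa$ and assume that $n>\kappa\rho+1$. Add edges to $G$ to obtain a simple triangulation, and apply Theorem~\ref{t:kms}. Let $U$ be the set of all boundary vertices, and let $B$ be the set of faces of $G$ incident to a vertex of $U$.

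Assign the arc crossing an edge to one of the regions containing that edge. Assign the diagonal arcs at a vertex to one of the regions containing that vertex. The pieces $A_j$ are the connected components of the sets of arcs assigned to the various regions.

\begin{lemma}\label{l:division}
This is an $(r,s)$-division with $r=O(\rho)$ and $s=O(n/\sqrt\rho)$. If $A_j$ comes from the region $R$, then every face in $B_j$ is incident to a boundary vertex of $R$.
\end{lemma}

\begin{proof}
Let $f\in F_j$. Then $f$ is incident to a vertex of $R$. Suppose that $f$ is incident to no boundary vertex of $R$. All edges at a non-boundary vertex of $R$ lie in $R$. Walking around $f$, we see that all its vertices are non-boundary vertices of $R$. So $f\notin B$, and all arcs at $f$ are assigned to $R$. They then all belong to $A_j$.

This proves the last statement, and it shows that a face in two of the sets $F_j$ lies in $B$. Since $G$ has more than $\kappa\rho$ edges, there are at least two pieces. As $\Gamma$ is connected, each $B_j$ is nonempty.

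The pieces from one region have disjoint vertex sets, and a vertex of $G$ is incident to at most four faces. So each region contributes at most $4\kappa\sqrt\rho$ to $\sum_j|B_j|$. The bounds on $r$ and $s$ follow.
\end{proof}

\subsection{The pieces of a dimer model}\label{s:pieces}

Suppose now that $G$ is also bipartite, with a dimer covering $M_0$, and take no diagonal arcs. Orient the arc $a$ crossing an edge $e$ so that the black endpoint of $e$ is on its left. For $h\in\Z^F$, put
\[
x_e=\nabla_ah+\mathbf 1_{e\in M_0}.
\]
Define $I_a$ by the condition $x_e\in\{0,1\}$, and let $\varphi_a=w_e^{x_e}$. This is a height model.

The differences of $h$ sum to zero around each vertex of $G$, so the $x_e$ at that vertex sum to one. Conversely, a function on the arcs which sums to zero around each vertex of $G$ is a gradient. Hence $h\mapsto\{e:x_e=1\}$ is a weight-preserving bijection from height functions modulo constants to dimer coverings~\cite{Thu90}.

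\begin{lemma}\label{l:kast}
For this model and the division of Lemma~\ref{l:division}, each $Z_j(b)$ can be computed in time $(\rho\log2W)^{O(1)}$. If $Z_j(b)>0$, then a term of the sum \eqref{e:Zj} can be sampled exactly, with probability proportional to its weight, with the same bound on the expected time.
\end{lemma}

\begin{proof}
Use \eqref{e:D} to test whether $Z_j(b)>0$, and in that case to find a local height function $h^\circ$ extending $b$. Let $x^\circ$ be its edge variables. Let $R$ be the region of the piece, and let $E_j$ be the set of edges crossed by $A_j$.

Call an edge of $E_j$ \emph{fixed} if it has an endpoint in $U$. Both faces of a fixed edge are in $B_j$, so $x_e=x^\circ_e$ for every extension of $b$. Now let $v\notin U$ be an endpoint of an edge of $E_j$. The arcs around $v$ are all assigned to $R$ and form a closed walk, so they all lie in $A_j$. Therefore every local height function covers $v$ exactly once.

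Let $G'$ be the plane graph whose vertices are those $v$ which are not covered by a fixed edge, and whose edges are the edges of $E_j$ between them. Each extension of $b$ gives a dimer covering of $G'$. Different extensions give different coverings, since the piece is connected.

Conversely, let $x$ be a dimer covering of $G'$. The difference $x-x^\circ$ on $G'$, extended by zero, sums to zero around every vertex of $G$. So it equals $\nabla k$ for some $k\in\Z^F$. The function $k$ takes the same value on all faces of $G$ that lie in one face of $G'$. The covering $x$ comes from an extension of $b$ if and only if $k$ is constant on $B_j$. The extension is then $h^\circ+k$, with $k$ normalized to vanish on $B_j$.

By Lemma~\ref{l:division}, each face $f\in B_j$ is incident to a boundary vertex $v$ of $R$, and $v$ lies on a hole of $R$. Associate $f$ with one such hole. The graph $G'$ is a subgraph of $R$ which does not contain $v$. So $f$ and the hole lie in the same face of $G'$. Thus $k$ takes the same value on all faces associated with a given hole.

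Choose one representative for each hole that occurs, say $f_1,\dots,f_c\in B_j$ with $c\le\kappa$. For $2\le i\le c$, choose a simple path in the piece from $f_1$ to $f_i$. Let $\sigma_i(e)$ be $1$ or $-1$ if this path traverses the arc crossing $e$ forwards or backwards, and $0$ otherwise. Then $k$ is constant on $B_j$ if and only if
\[
\sum_{e\in G'}\sigma_i(e)x_e=\sum_{e\in G'}\sigma_i(e)x^\circ_e\qquad\text{for }2\le i\le c.
\]

Give each edge $e$ of $G'$ the weight $w_e\prod_it_i^{\sigma_i(e)}$. We have shown that $Z_j(b)$ is the weight of the occupied fixed edges times a single coefficient of the dimer partition function of $G'$. By Kasteleyn's theorem~\cite{Kas67}, this partition function is, up to sign, the determinant of the weighted bipartite adjacency matrix with suitable signs, and the signs can be found in polynomial time. It is a Laurent polynomial of degree $O(\rho)$ in fewer than $\kappa$ variables. We compute it by interpolation from $\rho^{O(1)}$ integer determinants.

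For sampling, decide the edges of $G'$ one at a time. An edge is forbidden by setting its weight to zero. It is forced by setting to zero the weights of the other edges at one of its endpoints. So each conditional probability is a ratio of two integers that are computed in the same way.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{t:dimer}}\label{s:dimerproof}

Embed $G$ in the plane. Replace each vertex $v$ of degree $d>3$ by a path
\[
v_1,\ v'_1,\ v_2,\ \dots,\ v'_{d-1},\ v_d,
\]
whose edges have weight $1$. Attach the $i$th edge at $v$, in cyclic order, to $v_i$. In any covering exactly one $v_i$ is matched outside the path, and this determines the covering of the path. So the new graph has the same weighted coverings as $G$. It is planar and bipartite, with $O(n)$ vertices and maximum degree at most $3$. It suffices to treat each of its connected components separately, with $\eps$ divided by a constant. We again write $G$ for a component and $n$ for its number of vertices.

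Choose $\rho=O(\eps^{-3})$ so large that the division of Lemma~\ref{l:division} has $s\log(4r+1)\le\eps n/4$. If $n\le\kappa\rho+1$, we count and sample exactly by Kasteleyn's theorem.

Otherwise, find a covering $M_0$ by Theorem~\ref{t:flow}, and form the height model of Section~\ref{s:pieces}. It has $m\le3n/2$ arcs. Apply Theorem~\ref{t:alg} with $K=\lceil6/\eps\rceil$ and with the evaluation procedure of Lemma~\ref{l:kast}. In the time stated we obtain a height function $h$ with
\begin{equation}\label{e:final}
e^{-\eps n/2}Z\le Z(h)\le Z.
\end{equation}
For part (1), output $\sum_j\log Z_j(h)$, computed with error at most $\eps n/2$.

For part (2), use Lemma~\ref{l:kast} to sample, independently in each piece, a local height function that agrees with $h$ on $B_j$. Together these form a height function. The law $\nu$ of the corresponding covering is $\mu$ conditioned on the event that the heights on $B$ agree with $h$ up to a constant. This event has probability $Z(h)/Z$, so $\nu\le e^{\eps n}\mu$ by \eqref{e:final}.\qed

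\subsection{Conclusion of the proof of Theorem~\ref{t:six}}\label{s:sixproof}

Finding one configuration is a flow problem. Let $H_0$ be its function on the faces, and describe a general configuration by $h=(H-H_0)/2\in\Z^F$.

For the arc crossing an edge, $I_a$ is $\{0\}$ if the edge is prescribed. Otherwise it consists of the two values that correspond to the two orientations. We put $\varphi_a=1$ on $I_a$.

At each vertex $v$, add the diagonal arcs $(f_1,f_3)$ and $(f_2,f_4)$. Along each of them $H$ changes by $-2$, $0$ or $2$, which gives three consecutive values of $\nabla_ah$, one of them $0$. Give these values the weights $a_v,c_v,a_v$ on the first arc, and $b_v,c_v,b_v$ on the second. Both sequences are log-concave, because $a_v,b_v\le c_v$. The product of the two weights is $c_v$ times the weight of $v$. We thus have a height model with $m=4n$ arcs and partition function $Z_{\mathrm{6v}}\prod_vc_v$.

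Take $\rho=O(\eps^{-3})$ as before. If $n\le\kappa\rho+1$, enumerate all configurations. Otherwise apply Lemma~\ref{l:division} and Theorem~\ref{t:alg} with $K=\lceil16/\eps\rceil$, and compute each $Z_j(b)$ by enumerating its at most $3^r$ terms. The resulting $h$ satisfies \eqref{e:final}. Output $\log Z(h)-\sum_v\log c_v$, computed with error at most $\eps n/2$.\qed

\end{document}
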